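\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On the $1/2$-level string functions]{On the $1/2$-level string functions and\\ second-order mock theta functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}


\begin{abstract}
Borozenets and Mortenson evaluated the $1/2$-level string functions of $A_1^{(1)}$ in terms of Ramanujan's second-order mock theta function $\mu(q)$. We give a short proof of their theorem, for all spins and quantum numbers at once, from the character formula and the Jacobi triple product identity. The suitably normalized characters of spins $\ell$ and $3-\ell$ add up to a function with only one pole per period. This function is a combination of one Appell sum and one theta function, and the theorem follows by evaluating it at a single point. The companion identity for $A(q)$ and the mixed mock modular transformation law come out of the same formula.
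\end{abstract}

\maketitle

\tableofcontents

\section{The introduction}

At positive integral level the string functions of the Kac--Moody algebra $A_1^{(1)}$ are modular \cite{KP}. Borozenets and Mortenson \cite{BM1} discovered that at level $1/2$ they are built from Ramanujan's second-order mock theta functions. The purpose of this paper is to derive their evaluation directly from the character formula.

Section \ref{subsection:strings} contains the definition of the string functions, and Section \ref{subsection:notation} fixes notation for the special functions involved. In Section \ref{subsection:earlier} we describe the existing proofs and say what we take from earlier work.

\subsection{String functions of admissible level}\label{subsection:strings}

Throughout, $\tau$ lies in the upper half-plane and $q^s:=e^{2\pi i s\tau}$. Coprime integers $p\ge1$ and $p'\ge2$ determine the admissible level $N:=p'/p-2$. According to Kac and Wakimoto \cite{KW}, the irreducible representation of level $N$ and spin $\ell\in\{0,1,\dots,p'-2\}$ has the character
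\begin{equation}\label{equation:character}
\chi_\ell^N(z;q)=\frac{\Theta_{\ell+1,p'}(z;q^p)-\Theta_{-\ell-1,p'}(z;q^p)}{\Theta_{1,2}(z;q)-\Theta_{-1,2}(z;q)},
\qquad
\Theta_{n,k}(z;q):=\sum_{r\in\Z+\frac{n}{2k}}q^{kr^2}z^{-kr}.
\end{equation}
The normalized string functions $\mathcal{C}^N_{m,\ell}(q)\in\Z[[q]]$ are obtained by expanding this quotient in powers of $q$ and collecting powers of $z$:
\begin{equation}\label{equation:fourier}
\chi_\ell^N(z;q)=q^{s_\ell}\sum_{m\in2\Z+\ell}\mathcal{C}^N_{m,\ell}(q)z^{-m/2},
\qquad s_\ell:=\frac{(\ell+1)^2}{4(N+2)}-\frac18.
\end{equation}
The string functions themselves are $C^N_{m,\ell}:=q^{s_\ell-m^2/(4N)}\mathcal{C}^N_{m,\ell}$. Multiplied by $\eta(\tau):=q^{1/24}\prod_{n\ge1}(1-q^n)$, they become the parafermionic characters of Ahn, Chung, and Tye \cite{ACT}.

\subsection{Theta functions, mock theta functions, and Appell functions}\label{subsection:notation}

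Our notation agrees with that of \cite{BM1}. Put $(x;q)_n:=\prod_{k=0}^{n-1}(1-q^kx)$, and let $(x_1,\dots,x_r;q)_\infty$ stand for the product of the $(x_k;q)_\infty$. The triple product identity is
\begin{equation}\label{equation:JTP}
j(x;q):=(x,q/x,q;q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,
\end{equation}
and we abbreviate $J_{a,b}:=j(q^a;q^b)$ and $J_a:=(q^a;q^a)_\infty$. The two mock theta functions that we meet are
\begin{equation*}
\mu(q):=\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q^2;q^2)_n^2},
\qquad
A(q):=\sum_{n\ge0}\frac{q^{(n+1)^2}(-q;q^2)_n}{(q;q^2)_{n+1}^2},
\end{equation*}
from the Lost Notebook \cite{Ram}. We write the Appell function of Hickerson and Mortenson \cite{HM} with its summation index shifted by one:
\begin{equation}\label{equation:appell}
m(w,x;q):=-\frac{1}{j(x;q)}\sum_{k\in\Z}\frac{(-1)^kq^{\binom{k+1}2}x^{k+1}}{1-q^kwx}.
\end{equation}

\subsection{Earlier computations of the $1/2$-level string functions}\label{subsection:earlier}

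We know of two routes to Theorem \ref{theorem:main} below. The original one \cite{BM1} starts from Hecke-type double-sums. These are matched with more symmetric double-sums by means of Zwegers' modular completions \cite{Zw}, the valence formula, and recurrences in $m$. The new sums are expanded by \cite[Theorem 1.4]{HM}, and two remaining theta function identities on $\Gamma_1(40)$ are verified by computer.

The second route is found in the sequel \cite{BM2}. There the double-sums yield a quasi-periodicity relation, which in turn yields a polar-finite decomposition of each character of even spin. At level $1/2$ the decomposition involves two Appell functions in base $q^4$, and it gives the cases $m=0$, $\ell\in\{0,2\}$. Other even $m$ are reached by quasi-periodicity. Odd spin needs either a cross-spin identity \cite[Theorem 2.2]{BM2} or the separate quasi-periodicity and decomposition of Konenkov and Mortenson \cite{KM1,KM2}. This machinery has the advantage of applying to other positive levels, which we do not consider.

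The idea of reading off a string function from a polar-finite decomposition is thus due to \cite{BM2}. Removing the poles of a meromorphic Jacobi form by subtracting an Appell sum is a classical device, developed in general in \cite[Chapter 3]{Zw} and \cite{DMZ}. The pairing of $\ell$ with $3-\ell$ is visible in the cross-spin identities \cite[Corollary 5.1]{BM1}. Our contribution is to add the two paired characters \emph{before} decomposing. The base then drops from $q^4$ to $q$, only one pole remains, and the whole theorem becomes a comparison of Laurent coefficients in one identity. The proof uses no double-sums, no relations among string functions, no modularity, and no computer verification.

\section{Main results}

Section \ref{subsection:results} states the theorem, the one-parameter formula from which we obtain it, and two further consequences of that formula. Section \ref{subsection:overview} is a guide to the proofs.

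\subsection{The $1/2$-level string functions}\label{subsection:results}

From now on $(p,p')=(2,5)$ and $\ell\in\{0,1,2,3\}$. A sum $\sum_{k=0}^{m-1}$ is zero if $m=0$ and means $-\sum_{k=m}^{-1}$ if $m<0$.

\begin{theorem}[{\cite[Theorem 2.1]{BM1}}]\label{theorem:main}
For every $m\in2\Z+\ell$,
\begin{multline*}
J_1^3\,\mathcal{C}^{1/2}_{m,\ell}(q)
=q^{\frac12(m-\ell)}J_{1+\ell,5}\Big((-1)^mq^{\binom m2}\frac{\mu(q)}{2}+\sum_{k=0}^{m-1}(-1)^kq^{mk-\binom{k+1}2}\Big)\\
+(-1)^mq^{\frac12(m-\ell)+\binom m2}\Theta_\ell(q),
\end{multline*}
where
\begin{equation*}
\Theta_0=\Theta_3:=\frac{J_1^3J_{10}^3}{2J_4J_5J_{1,10}J_{8,20}},
\qquad
\Theta_1=\Theta_2:=-\frac{J_1^3J_{10}^3}{2J_4J_5J_{3,10}J_{4,20}}.
\end{equation*}
\end{theorem}

The theorem is the case $x=i$ of the next result. Set
\begin{equation}\label{equation:P}
P_\ell(x):=x^{\ell}j(q^{1+\ell}x^5;q^5)+x^{3-\ell}j(q^{4-\ell}x^5;q^5).
\end{equation}

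\begin{proposition}\label{proposition:parameter}
The expression
\begin{equation}\label{equation:kappa}
\kappa_\ell:=J_{1+\ell,5}\,m(1,x;q)+\frac{J_1^3P_\ell(x)}{j(x;q)j(x^2;q)}
\end{equation}
has the same value for all $x\in\C^*$ with $x^2\notin q^{\Z}$. For every $m\in2\Z+\ell$,
\begin{equation}\label{equation:coefficients}
J_1^3\,q^{\frac12(\ell-m)}\mathcal{C}^{1/2}_{m,\ell}(q)
=(-1)^mq^{\binom m2}\kappa_\ell+J_{1+\ell,5}\sum_{k=0}^{m-1}(-1)^kq^{mk-\binom{k+1}2}.
\end{equation}
\end{proposition}

Choosing $x=iq^{1/2}$ instead brings in the other mock theta function.

\begin{corollary}[{\cite[Corollary 2.4]{BM1}}]\label{corollary:A}
Theorem \ref{theorem:main} remains true if $\mu(q)/2$ is replaced by $-2A(-q)$ and the theta quotients are replaced by
\begin{equation*}
\Theta_0=\Theta_3:=\frac{J_1^4J_4J_{8,20}}{J_2^4},
\qquad
\Theta_1=\Theta_2:=-q\frac{J_1^4J_4J_{4,20}}{J_2^4}.
\end{equation*}
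\end{corollary}

Leaving $x$ free gives the modular behavior. To state it, let
\begin{gather*}
\mathbf{C}(\tau):=\begin{pmatrix}C^{1/2}_{0,0}\\ C^{1/2}_{0,2}\end{pmatrix},
\qquad
\mathbf{J}(\tau):=\begin{pmatrix}q^{9/40}J_{1,5}\\ q^{1/40}J_{2,5}\end{pmatrix},\\
S:=\frac{2}{\sqrt5}\begin{pmatrix}\sin\frac{2\pi}5&-\sin\frac{\pi}5\\[2pt] -\sin\frac{\pi}5&-\sin\frac{2\pi}5\end{pmatrix},
\qquad
I(\tau):=\int_0^{i\infty}\frac{\eta(w)^3\,dw}{\sqrt{-i(w+\tau)}}.
\end{gather*}

\begin{corollary}[{\cite[Theorem 2.3]{BM1}}]\label{corollary:modular}
With $\zeta:=e^{2\pi i/40}$, the vector $\mathbf{C}$ satisfies $\mathbf{C}(\tau+1)=\operatorname{diag}(\zeta^{-1},\zeta^{-9})\,\mathbf{C}(\tau)$ and
\begin{equation*}
\mathbf{C}(\tau)=\sqrt{-i\tau}\,S\,\mathbf{C}(-1/\tau)-\frac i2\,\frac{I(\tau)}{\eta(\tau)^3}\,\mathbf{J}(\tau).
\end{equation*}
\end{corollary}

\subsection{Overview of the paper}\label{subsection:overview}

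Section \ref{section:properties} supplies, with proofs, the known facts on theta and Appell functions that we need. Proposition \ref{proposition:parameter} is proved in Section \ref{section:pair}, and Theorem \ref{theorem:main} is deduced in Section \ref{section:mock}. Section \ref{section:corollaries} treats the two corollaries and plays no part in the proof of the theorem. The results of \cite{BM1} on negative levels are independent of all this and are not discussed.

\section{Properties of theta functions and Appell functions}\label{section:properties}

The product in \eqref{equation:JTP} shows that the zeros of $j(x;q)$ are simple and form the set $q^{\Z}$, and that
\begin{equation}\label{equation:j}
j(qx;q)=-x^{-1}j(x;q),\qquad j(q/x;q)=j(x;q),\qquad \lim_{x\to1}\frac{j(x;q)}{1-x}=J_1^3.
\end{equation}
We also have the standard relations
\begin{equation}\label{equation:m}
m(w,qx;q)=m(w,x;q),\qquad m(qw,x;q)=1-w\,m(w,x;q).
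\end{equation}
To check either one, replace $k$ by $k-1$ in the series \eqref{equation:appell} for its left-hand side. In the second case the denominators then cancel in $m(qw,x;q)+w\,m(w,x;q)$, leaving $j(x;q)/j(x;q)$.

\begin{lemma}\label{lemma:laurent}
Let $f$ be holomorphic on $\C^*$.
\begin{itemize}
\item[(a)] If $f(qx)=-x^{-1}f(x)$, then $f(x)$ is a constant multiple of $j(x;q)$.
\item[(b)] If $f(qx)=-qx^2f(x)$, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:laurent}]
Write $f(x)=\sum_{n\in\Z}f_nx^n$. In (a) we have $f_{n+1}=-q^nf_n$, so $f_n=(-1)^nq^{\binom n2}f_0$. In (b) we have $f_{n+2}=-q^{-n-1}f_n$, so a nonzero coefficient would contradict $f_n\to0$ as $n\to+\infty$.
\end{proof}

The next lemma concerns a series of Ramanujan,
\begin{equation*}
K(y):=\sum_{n\ge0}t_n(y),\qquad t_n(y):=\frac{(-1)^nq^{n^2}(q;q^2)_n}{(y;q^2)_{n+1}(q^2/y;q^2)_n}.
\end{equation*}
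It is a form of a known identity from the Lost Notebook; see \cite{Mo} for a version in terms of Appell functions.

\begin{lemma}\label{lemma:mu}
If $x^2\notin q^{2\Z}$, then $K(x^2)=m(-x^2,x^{-1};q)$. In particular, $x=-i$ gives
\begin{equation}\label{equation:mu}
m(1,i;q)=K(-1)=\tfrac12\mu(q).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:mu}]
Put $g_n:=(1+qy)(q^{2n}-y)t_n(y)$. With $v=q^{2n}$ we have
\begin{equation*}
t_n(q^2y)=\frac{v-y}{1-q^2vy}\,t_n(y),\qquad g_{n+1}=\frac{(1+qy)\,qvy\,(1-qv)}{1-q^2vy}\,t_n(y),
\end{equation*}
and therefore
\begin{equation*}
t_n(q^2y)-qy^2t_n(y)=\frac{v(1+q^3y^3)-y(1+qy)}{1-q^2vy}\,t_n(y)=g_n-g_{n+1}.
\end{equation*}
Since $g_0=1+qy$ and $g_n\to0$, summation gives $K(q^2y)=1+qy+qy^2K(y)$. Thus $G(x)=K(x^2)$ solves
\begin{equation*}
G(qx)=1+qx^2+qx^4G(x),
\end{equation*}
and by \eqref{equation:m} so does $G(x)=m(-x^2,x^{-1};q)$. Both solutions are holomorphic on $\C^*$ except for at most simple poles on $\pm q^{\Z}$. Their difference times $j(x^2;q^2)$ is therefore holomorphic on $\C^*$ and satisfies $f(qx)=-qx^2f(x)$. It vanishes by Lemma \ref{lemma:laurent}(b).
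\end{proof}

\section{The generating function for a pair of spins}\label{section:pair}

In the rest of the paper $a:=1+\ell$ and $b:=4-\ell$. Then $a+b=5$, and $\ell\mapsto3-\ell$ interchanges $a$ and $b$. The spins $\ell$ and $3-\ell$ have opposite parity, so their string functions fit into one Laurent series without overlapping:
\begin{equation}\label{equation:F}
F(x):=\sum_{\ell'\in\{\ell,\,3-\ell\}}\ \sum_{m\in2\Z+\ell'}q^{\frac12(\ell'-m)}\mathcal{C}^{1/2}_{m,\ell'}(q)\,x^m.
\end{equation}

\begin{lemma}\label{lemma:F}
The series $F(x)$ converges for $|q|<|x|<1$, and its sum is $P_\ell(x)/j(x^2;q)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:F}]
By \eqref{equation:JTP}, the denominator in \eqref{equation:character} is $q^{1/8}z^{-1/2}j(z;q)$. Hence \eqref{equation:fourier} reads
\begin{equation*}
\sum_{m\in2\Z+\ell}\mathcal{C}^{1/2}_{m,\ell}(q)z^{-m/2}
=\frac{z^{1/2}}{j(z;q)}\sum_{n\in\Z}q^{10n^2+2an}\big(z^{-5n-a/2}-z^{5n+a/2}\big).
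\end{equation*}
Each term of the last sum is divisible by the factor $1-z$ of $j(z;q)$. The reciprocals of the other factors expand in geometric series for $|q|<|z|<|q|^{-1}$, so the expansion converges absolutely there.

Now put $z^{1/2}=q^{1/2}/x$, so that $|q|<|x|<1$ and $j(z;q)=j(x^2;q)$. Multiplying by $q^{\ell/2}$ and writing $e_c(k):=q^{5\binom k2+ck}x^{5k+c-1}$, we obtain
\begin{align*}
j(x^2;q)&\sum_{m\in2\Z+\ell}q^{\frac12(\ell-m)}\mathcal{C}^{1/2}_{m,\ell}(q)x^m\\
&=\sum_{n\in\Z}\big(q^{10n^2-5n+2an}x^{10n+a-1}-q^{(2n+1)(5n+a)}x^{-10n-a-1}\big)\\
&=\sum_{k\text{ even}}e_a(k)-\sum_{k\text{ odd}}e_b(k),
\end{align*}
where $k=2n$ in the first sum and $k=-2n-1$ in the second. Add the same identity with $a$ and $b$ interchanged. The result is
\begin{equation*}
j(x^2;q)F(x)=\sum_{k\in\Z}(-1)^k\big(e_a(k)+e_b(k)\big)=P_\ell(x).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:parameter}]
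Lemma \ref{lemma:F} continues $F$ meromorphically to $\C^*$. We compare it with
\begin{equation*}
L(x):=-j(x;q)\,m(1,x;q)=\sum_{k\in\Z}(-1)^kq^{-\binom{k+1}2}\frac{(q^kx)^{k+1}}{1-q^kx}.
\end{equation*}
From \eqref{equation:j} we get $P_\ell(qx)=-q^{-1}x^{-5}P_\ell(x)$ and $j(q^2x^2;q)=q^{-1}x^{-4}j(x^2;q)$. Together with \eqref{equation:m}, this gives
\begin{equation}\label{equation:shift}
F(qx)=-x^{-1}F(x),\qquad L(qx)=-x^{-1}L(x).
\end{equation}

Consider the poles in the period annulus $|q|<|x|\le1$. The only pole of $L$ there is $x=1$, with principal part $1/(1-x)$. By Lemma \ref{lemma:F}, the function $F$ is holomorphic in the interior and has at most simple poles at $x=\pm1$. Since $j(\pm q^a;q^5)=j(\pm q^b;q^5)$, we have
\begin{equation*}
P_\ell(-1)=0,\qquad P_\ell(1)=2J_{a,5}.
\end{equation*}
So $F$ is regular at $x=-1$, and by \eqref{equation:j} the principal part of $J_1^3F$ at $x=1$ is $J_{a,5}/(1-x)$. It follows that $J_1^3F-J_{a,5}L$ has no pole in the annulus, and by \eqref{equation:shift} it has none in $\C^*$. Lemma \ref{lemma:laurent}(a) provides a constant $\kappa_\ell$ with
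\begin{equation}\label{equation:decomposition}
J_1^3F(x)=\kappa_\ell\,j(x;q)+J_{a,5}L(x).
\end{equation}

Dividing \eqref{equation:decomposition} by $j(x;q)$ gives \eqref{equation:kappa}. Comparing coefficients of $x^m$ for $|q|<|x|<1$ gives \eqref{equation:coefficients}, because in that annulus
\begin{equation*}
\frac{(q^kx)^{k+1}}{1-q^kx}=
\begin{cases}
\sum_{m>k}q^{mk}x^m,&\text{if }k\ge0,\\
-\sum_{m\le k}q^{mk}x^m,&\text{if }k<0.
\end{cases}\qedhere
\end{equation*}
\end{proof}

\section{The mock theta function form of the $1/2$-level string functions}\label{section:mock}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
In view of \eqref{equation:coefficients}, we must show that $\kappa_\ell=\frac12J_{a,5}\mu(q)+\Theta_\ell$. Both sides are unchanged under $\ell\mapsto3-\ell$. We may therefore assume that $\ell$ is even, so that $(a,b)$ is $(1,4)$ or $(3,2)$.

Take $x=i$ in \eqref{equation:kappa}. By \eqref{equation:mu}, the first term is $\frac12J_{a,5}\mu(q)$. For the second term, the relations $j(iq^b;q^5)=j(-iq^a;q^5)$ and $(-i)^k-i^{k+1}=(1-i)(-1)^{\binom k2}$ give
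\begin{equation*}
P_\ell(i)=i^{\ell}\sum_{k\in\Z}\big((-i)^k-i^{k+1}\big)q^{5\binom k2+ak}=(-1)^{\ell/2}(1-i)\,j(-q^a;-q^5).
\end{equation*}
The product in \eqref{equation:JTP} gives $j(i;q)=(1-i)J_1J_4/J_2$ and $j(-1;q)=2J_2^2/J_1$. Hence
\begin{equation}\label{equation:kappaMu}
\kappa_\ell=\frac12J_{a,5}\,\mu(q)+(-1)^{\ell/2}\frac{J_1^3}{2J_2J_4}\,j(-q^a;-q^5).
\end{equation}

The last term is the theta quotient as it is written in \cite{BM2,KM1}. To identify it with $\Theta_\ell$, start from
\begin{equation*}
j(-q^a;-q^5)=(-q^a,-q^{10-a},-q^5,q^b,q^{10-b},q^{10};q^{10})_\infty.
\end{equation*}
Multiplication by $J_5J_{a,10}J_{2b,20}$ turns this into $J_{10}^3\prod_r(q^r;q^{20})_\infty$, where $r$ runs through
\begin{equation*}
2a,\quad 20-2a,\quad 10,\quad b,\quad 10+b,\quad 10-b,\quad 20-b,\quad 2b,\quad 20-2b,\quad 20.
\end{equation*}
For both choices of $(a,b)$ these are the numbers $2,4,\dots,20$ in some order, so the product over $r$ is $J_2$. Thus $j(-q^a;-q^5)/J_2=J_{10}^3/(J_5J_{a,10}J_{2b,20})$, and the last term of \eqref{equation:kappaMu} equals $\Theta_\ell$.
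\end{proof}

\section{The function $A(q)$ and the mixed mock modular transformations}\label{section:corollaries}

\begin{proof}[Proof of Corollary \ref{corollary:A}]
Let $h_n:=(-1)^nq^{n^2}(q;q^2)_n/(-q;q^2)_n^2$ and $v:=q^{2n+1}$. The $n$-th term of $K(-q)-2A(-q)$ is
\begin{equation*}
\frac{h_n}{1+v}+\frac{2vh_n}{(1+v)^2}=h_n+\frac{v(1-v)}{(1+v)^2}h_n=h_n-h_{n+1},
\end{equation*}
so $K(-q)=1+2A(-q)$. Lemma \ref{lemma:mu} at $x=-iq^{1/2}$ and \eqref{equation:m} show that $K(-q)=1-m(1,iq^{1/2};q)$. Hence $m(1,iq^{1/2};q)=-2A(-q)$.

Again we may assume that $\ell$ is even. By \eqref{equation:j} and \eqref{equation:JTP},
\begin{equation*}
P_\ell(iq^{1/2})=(-q)^{\ell/2}\big(j(iq^{a+5/2};q^5)+j(-iq^{a+5/2};q^5)\big)=2(-q)^{\ell/2}J_{2b,20},
\end{equation*}
while $j(iq^{1/2};q)=J_2^2/J_4$ and $j(-q;q)=2J_2^2/J_1$. So \eqref{equation:kappa} at $x=iq^{1/2}$ reads
\begin{equation*}
\kappa_\ell=-2J_{a,5}A(-q)+(-q)^{\ell/2}\frac{J_1^4J_4J_{2b,20}}{J_2^4}.\qedhere
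\end{equation*}
\end{proof}

For the second corollary we quote three transformation laws. With $x^s:=e^{2\pi isu}$, put
\begin{equation*}
\vartheta(u;\tau):=-iq^{1/8}x^{-1/2}j(x;q),\qquad M(u;\tau):=q^{-1/8}m(1,x;q).
\end{equation*}
In Zwegers' notation, $M(u;\tau)=i\mu(u,u;\tau)$. We have $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and
\begin{align}
\vartheta(u/\tau;-1/\tau)&=-i\sqrt{-i\tau}\,e^{\pi iu^2/\tau}\vartheta(u;\tau),\label{equation:thetaS}\\
M(u/\tau;-1/\tau)&=-\sqrt{-i\tau}\,\big(M(u;\tau)+\tfrac i2I(\tau)\big).\label{equation:MS}
\end{align}
Formula \eqref{equation:thetaS} is in \cite[Proposition 1.3]{Zw}. Formula \eqref{equation:MS} is the case $u=v$ of \cite[Proposition 1.5]{Zw}, with the Mordell integral rewritten as $h(0;\tau)=-iI(\tau)$ by \cite[Theorem 1.16]{Zw}.

\begin{proof}[Proof of Corollary \ref{corollary:modular}]
The law for $\tau\mapsto\tau+1$ holds because $s_0=-1/40$ and $s_2=31/40$. For the other law, set
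\begin{equation*}
\theta_c(u;\tau):=\sum_{k\in\Z}(-1)^kq^{(5k+c-5/2)^2/10}x^{5k+c-5/2},
\qquad
\Phi:=\begin{pmatrix}\theta_1+\theta_4\\ \theta_2+\theta_3\end{pmatrix}.
\end{equation*}
Then $\theta_a+\theta_b=q^{(5-2a)^2/40}x^{-3/2}P_\ell(x)$ and $\Phi(0;\tau)=2\mathbf{J}(\tau)$. For generic $u$, the case $m=0$ of Proposition \ref{proposition:parameter} becomes
\begin{equation}\label{equation:vector}
\mathbf{C}(\tau)=\frac{M(u;\tau)}{\eta(\tau)^3}\,\mathbf{J}(\tau)-\frac{\Phi(u;\tau)}{\vartheta(u;\tau)\vartheta(2u;\tau)}.
\end{equation}
Poisson summation gives
\begin{equation*}
(\theta_a+\theta_b)\Big(\frac u\tau;-\frac1\tau\Big)
=\frac{2\sqrt{-i\tau}}{\sqrt5}\,e^{5\pi iu^2/\tau}\sum_{\nu\in\Z+\frac12}\cos\Big(\frac{(2a-5)\pi\nu}{5}\Big)q^{\nu^2/10}x^\nu.
\end{equation*}
For $\nu=5k+c-5/2$ with $0\le c\le4$, the cosine equals $(-1)^k\cos\big((2a-5)(2c-5)\pi/10\big)$. This vanishes for $c=0$ and is unchanged under $c\mapsto5-c$. Inserting its values, we find
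\begin{equation*}
\Phi(u/\tau;-1/\tau)=-\sqrt{-i\tau}\,e^{5\pi iu^2/\tau}S\,\Phi(u;\tau),
\qquad
\mathbf{J}(-1/\tau)=-\sqrt{-i\tau}\,S\,\mathbf{J}(\tau).
\end{equation*}
Now replace $(u,\tau)$ by $(u/\tau,-1/\tau)$ in \eqref{equation:vector} and use \eqref{equation:thetaS} and \eqref{equation:MS}. We obtain
\begin{equation*}
\sqrt{-i\tau}\,\mathbf{C}(-1/\tau)=S\Big(\mathbf{C}(\tau)+\frac i2\,\frac{I(\tau)}{\eta(\tau)^3}\,\mathbf{J}(\tau)\Big).
\end{equation*}
Since $S^2$ is the identity matrix, this is the asserted law.
\end{proof}

\end{document}
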